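# The global moduli space of the Hat tiling and the exact range of its rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Gähler and Sadun proved that the finite-range shape changes of the Hat tiling form an 8-dimensional family, and that all of them are conjugacies up to linear maps. We strengthen this in two ways. First, we show that the mapping class group of the hull is $\mathbb Z\times\mathbb Z/6$. This gives the moduli space exactly, up to mutual local derivability, topological conjugacy and measurable isomorphism. Second, we allow shape changes of infinite range and find the optimal decay conditions for topological and for measurable rigidity.

## 1. Known and new results

Identify $\mathbb R^2$ with $\mathbb C$ and put
$$\phi=\tfrac{1+\sqrt5}2,\qquad \lambda=\phi^2,\qquad \xi=e^{\pi i/3},\qquad \mathcal O=\mathbb Z[\xi,\phi].$$
Let $\Omega$ be the hull of the CAP tiling, the self-similar member of the Hat family [SMKG, BGS], normalized so that its return module is $\mathcal O$. Let $\sigma$ be the substitution and $r$ the rotation by $60^\circ$. As usual, FLC means finite local complexity and MLD means mutually locally derivable.

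### Previous results

- **Baake, Gähler and Sadun** [BGS, Theorem 1] proved that the finite-range shape changes of $\Omega$, modulo MLD, form an 8-dimensional space. Four dimensions are linear maps and four are conjugacies. They also observed that mirror images with equal spectra need not be conjugate. Later work treats the Spectre [BGMS], diffraction [BGMM] and a Markov partition [LS].
- **Clark and Sadun** [CS] characterize conjugacy among sufficiently close shapes. **Kwapisz** [Kw] reduces homeomorphisms of Pisot tiling spaces to linear ones. **Julien and Sadun** [JS] parametrize the FLC spaces homeomorphic to a given one, up to the action of its homeomorphism group, which they leave undetermined.
- **Treviño** [Tr, Theorem 1.1] proved that leafwise regular forms of transverse Hölder exponent $\alpha>1$ compute Čech cohomology. Together with [BGS], this gives rigidity for a class of infinite-range deformations with decay $R^{-\alpha}$, $\alpha>1$. Merely continuous deformations of tiling spaces need not be rigid [JS, §9].

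### The moduli space

Define subgroups of $GL_2(\mathbb R)$ by
$$\Gamma=\{\xi^j\lambda^n: j,n\in\mathbb Z\},\qquad \mathcal G=\{A:A\mathcal O=\mathcal O\}.$$
In the basis $1,\xi$ we have $\mathcal G=GL_2(\mathbb Z[\phi])$. Let $\star$ be the Galois automorphism $\phi\mapsto1-\phi$, $\xi\mapsto\bar\xi$.

**Theorem A.**

(a) *Every self-homeomorphism of $\Omega$ is homotopic to exactly one map $r^j\sigma^n$, with $j\in\mathbb Z/6$ and $n\in\mathbb Z$.*

(b) *The aperiodic FLC tiling spaces homeomorphic to $\Omega$ are classified as follows, where $\gamma\in\Gamma$ acts by $(A,B)\mapsto(A\gamma,B\gamma^\star)$.*

| Equivalence | Moduli space |
|---|---|
| MLD | $(GL_2(\mathbb R)\times M_2(\mathbb R))/\Gamma$ |
| topological conjugacy | $GL_2(\mathbb R)/\Gamma$ |
| measurable isomorphism | $GL_2(\mathbb R)/\mathcal G$ |

*The space with parameters $(A,B)$ is conjugate to $A\Omega$.*

Thus the 8-dimensional space of [BGS] is a rank-4 vector bundle over $GL_2(\mathbb R)/\Gamma$. Every measurable isomorphism class contains infinitely many conjugacy classes.

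For example, take the meta-tile hull of the monotile with edge lengths $\alpha,\beta$, rotated by an angle $\vartheta$. By [BGS, §4] it is conjugate to $cz\Omega$, where $c$ is a fixed constant and $z=e^{i\vartheta}(\alpha+i\beta(\phi-\xi))$. Two such hulls are therefore conjugate exactly when $z_1/z_2\in\langle\xi,\phi^2\rangle$, and measurably isomorphic exactly when $z_1/z_2\in\mathcal O^\times=\langle\xi,\phi\rangle$. Hulls of opposite handedness are never conjugate.

### Infinite-range deformations

Triangulate the CAP prototiles, so that each $T\in\Omega$ becomes an edge-to-edge tiling by labelled triangles. A *deformation* $f$ assigns a vector $f(T,e)$ to each oriented edge $e$ of each $T$. It is translation invariant, changes sign when $e$ is reversed, and sums to zero around triangles. We impose two further conditions.

- The quantity
$$\operatorname{var}_R(f)=\sup\{|f(T,e)-f(T',e)|: T,T'\text{ agree within distance }R\text{ of }e\}$$
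tends to $0$ as $R\to\infty$.
- The piecewise affine maps $F_T$ with increments $f$ and $F_T(0)=0$ are uniformly bi-Lipschitz homeomorphisms of $\mathbb R^2$. This is automatic if $f$ is uniformly close to the original edge vectors.

The labelled tilings $F_T(T)$ form a space $\Omega_f$ homeomorphic to $\Omega$, usually without FLC. The setting of [BGS] is that $\operatorname{var}_R(f)=0$ for large $R$.

**Theorem B.** *Let $f$ be a deformation.*

(i) *If $\int_1^\infty\operatorname{var}_R(f)\,dR<\infty$, then $\Omega_f$ is topologically conjugate to $A\Omega$ for some $A\in GL_2(\mathbb R)$.*

(ii) *If $\int_1^\infty R\operatorname{var}_R(f)^2\,dR<\infty$, then $\Omega_f$ is measurably isomorphic to some $A\Omega$, and so has pure point spectrum.*

*Both conditions are optimal. Let $\omega:[1,\infty)\to(0,\infty)$ be any nonincreasing function.*

(iii) *If $\int_1^\infty\omega(R)\,dR=\infty$, there are deformations with $\operatorname{var}_R(f)\le\omega(R)$ for which $\Omega_f$ has no nonconstant continuous eigenfunction.*

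(iv) *If $\int_1^\infty R\,\omega(R)^2\,dR=\infty$, there are deformations with $\operatorname{var}_R(f)\le\omega(R)$ for which $\Omega_f$ is weakly mixing.*

*In (iii) and (iv), $f$ can be taken arbitrarily close to the original edge vectors.*

For decay $R^{-1}(\log R)^{-\beta}$ there are thus three regimes. If $\beta>1$, topological rigidity holds. If $\frac12<\beta\le1$, the spectrum stays pure point, but all nonconstant eigenfunctions may become discontinuous. If $\beta\le\frac12$, weak mixing occurs.

Part (i) replaces the power decay in [Tr] by the optimal condition. To my knowledge, Theorem A and parts (ii)–(iv) are new. The distinction between summability and square summability parallels the eigenvalue criteria of Bressaud, Durand and Maass for linearly recurrent $\mathbb Z$-actions [BDM].

## 2. Conventions and quoted facts

Two tilings *agree on* a set if their common tiles cover it. Write $B_R$ for the ball of radius $R$ about $0$. Constants $C$ may change from line to line.

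For a function $w$ on $\Omega$, put $\delta w(T,x)=w(T-x)-w(T)$, and let $\operatorname{Lip}(w)=\sup|\delta w(T,x)|/|x|$. Let $\operatorname{var}_R(w)$ be the supremum of $|w(T)-w(T')|$ over pairs that agree on $B_R$.

A *cocycle* is a continuous function $F$ on $\Omega\times\mathbb R^2$ satisfying
$$F(T,x+y)=F(T,x)+F(T-x,y).$$
Put $\|F\|=\sup_{T,\,|x|\le1}|F(T,x)|$ and $\operatorname{var}_R(F)=\sup_{|x|\le1}\operatorname{var}_R(F(\cdot,x))$.

We use the following results of [BGS].

**(F1) Self-similarity.** The space $\Omega$ is MLD to the space of a primitive aperiodic FLC stone inflation with factor $\lambda$. We identify the two, and use the latter's tiles when speaking of agreement and supertiles. This changes radii only by additive constants.

The translation action is free and minimal, with a unique invariant probability measure $\mu$. The maps $r$ and $\sigma$ are commuting homeomorphisms that preserve $\mu$, and $\sigma(T-x)=\sigma T-\lambda x$. If $T,T'$ agree on $B_R$, then $\sigma T,\sigma T'$ agree on $B_{\lambda R}$. By recognizability [So1], there is $c$ such that, for $n\ge0$,
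$$T,T'\text{ agree on }B_{\lambda^n(R+c)}\ \Longrightarrow\ \sigma^{-n}T,\sigma^{-n}T'\text{ agree on }B_R.\tag{1}$$

**(F2) Cohomology** [BGS, Table 1]. The integral Čech cohomology groups of $\Omega$ are $\mathbb Z,\mathbb Z^4,\mathbb Z^{10}$. The kernel $V$ of $(r^*)^2+r^*+1$ on $\check H^2(\Omega;\mathbb Q)$ has dimension 2, and $\sigma^*|_V$ has eigenvalues $\xi^{\pm1}$.

**(F3) Finite-range rigidity** [BGS, §2]. A cocycle with $\operatorname{var}_R(F)=0$ for some $R$ equals a linear function of $x$ plus $\delta s$, with $s$ continuous.

This restates the fact that every class in $\check H^1(\Omega;\mathbb R)$ is linear plus asymptotically negligible. That fact supplies $s$ on tilings with a vertex at $0$, and the cocycle identity extends $s$ to $\Omega$.

**(F4) Cut and project** [BGS, §3]. Let $\mathbb T=\mathbb C^2/\{(m,m^\star):m\in\mathcal O\}$ and $M[x,y]=[\lambda x,\lambda^{-1}y]$. There is a continuous surjection $\pi:\Omega\to\mathbb T$ with $\pi(T-x)=\pi(T)+[x,0]$ and $\pi\sigma=M\pi$. If $\pi(T)=[x,y]$, the set of control points of $T$ satisfies
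$$\Lambda(T)\subset\{m-x:m\in\mathcal O,\ m^\star-y\in W\}.\tag{2}$$
For almost every $y$, the fibre is a single tiling and equality holds in (2).

The window $W$ is a regular hexagon. It is a finite union of compact sets $W_i$ satisfying
$$W_i=\bigcup_j(\lambda^{-1}W_j+D_{ij}^\star),\qquad D_{ij}\subset\mathcal O\text{ finite}.\tag{3}$$

The spectrum is pure point. The eigenvalues are the functionals $x_1+x_2\xi\mapsto(k_1x_1+k_2x_2)/\sqrt5$ with $k_1,k_2\in\mathbb Z[\phi]$. The stabilizer of this group in $GL_2(\mathbb R)$ is $\mathcal G$.

We also use three general theorems.

**Julien–Sadun** [JS, Theorems 1.1 and 1.3–1.5]. A homeomorphism $h$ from $\Omega$ to an FLC tiling space is homotopic to a finite-range shape change followed by an MLD map. Let $[h]\in\check H^1(\Omega;\mathbb R^2)$ be the pullback of the target's shape class, which is an MLD invariant. The classes $[h]$ that occur are exactly those whose mean (Ruelle–Sullivan image) is an invertible matrix. If $[h_1]=[h_2]$, the two targets are MLD.

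**Floyd** [Fl; Br, Chapter III, §7]. Suppose $\mathbb Z/p$, with $p$ prime, acts freely on a finite-dimensional compact metric space $X$ whose Čech cohomology over $\mathbb F_p$ is finite-dimensional. Then the same holds for the cohomology of the quotient $Y$, and the Euler characteristics satisfy $\chi(X)=p\chi(Y)$.

**Solomyak** [So2, §3]. Write $\mathbf e(t)=e^{2\pi it}$. Suppose $\mathbf e(k\cdot\lambda^nz)\to1$ for every vector $z$ that translates a tile to another tile of the same tiling in $\Omega$. Then $k$ is an eigenvalue of $\Omega$ with a continuous eigenfunction.

## 3. The linear symmetries of the hull

Call a homeomorphism $g$ of tiling spaces *linear*, with linear part $A\in GL_2(\mathbb R)$, if $g(T-x)=g(T)-Ax$.

**Proposition 1.** *The linear self-homeomorphisms of $\Omega$ are exactly the maps $T\mapsto r^j\sigma^nT-x$.*

We first make a general observation. A linear self-homeomorphism $g$ permutes the eigenfunctions, so $A\in\mathcal G$. Galois conjugation of its entries gives a real-linear map $A^\star$ with $(Am)^\star=A^\star m^\star$. The function $\pi(gT)-(A,A^\star)\pi(T)$ is continuous and translation invariant, hence constant. So $g$ induces an affine map of $\mathbb T$. This map determines $g$, because $\pi$ has a one-point fibre and orbits are dense. In particular, the group $\operatorname{Aut}$ of those $g$ with $A=I$ embeds in $\mathbb T$.

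**Lemma 2.** *The group $\operatorname{Aut}$ consists of the translations.*

*Proof.* We first show that the translations have finite index. The method of desubstituting to obtain a uniform radius goes back to [HP]; see also [CDP].

Write $T\approx_{R,\eta}T'$ if $T$ agrees on $B_R$ with $T'-z$ for some $|z|\le\eta$. Fix $\eta\in(0,1/10)$ so small that the interior of each tile meets all its translates by at most $12\eta$. This has the following consequence.

$(*)$ If $T$ agrees on $x+B_1$ with $T'-z_x$, where $|z_x|\le6\eta$, for all $x$ in a connected set, then $z_x$ is constant on that set.

Let $g\in\operatorname{Aut}$. By uniform continuity and $(*)$, there is $R_g$ such that, for every $R$, agreement of $T,T'$ on $B_{R+R_g}$ implies $gT\approx_{R,\eta}gT'$. If $\lambda^n\ge R_g$, then by (1) the automorphism $h=\sigma^{-n}g\sigma^n$ satisfies
$$T,T'\text{ agree on }B_{c+3}\ \Longrightarrow\ hT\approx_{2,\eta}hT'.\tag{4}$$

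Choose a finite set $\mathcal F\subset\Omega$ such that every $T$ satisfies $T\approx_{c+3,\eta}T_0$ for some $T_0\in\mathcal F$. To each automorphism $h$ satisfying (4), assign a map $\hat h:\mathcal F\to\mathcal F$ with $hT_0\approx_{c+3,\eta}\hat hT_0$. Then $T\approx_{c+3,\eta}T_0$ implies $hT\approx_{2,3\eta}\hat hT_0$.

If $\hat h_1=\hat h_2$, it follows that $h_1T\approx_{1,6\eta}h_2T$ for all $T$. By $(*)$ and minimality, $h_1$ and $h_2$ then differ by a translation. Any finite family of automorphisms can be conjugated by a common $\sigma^n$ so that all satisfy (4). Hence the index is at most $|\mathcal F|^{|\mathcal F|}$.

Now $\operatorname{Aut}$ is abelian, and $\mathbb R^2$ is divisible and torsion-free. Therefore $\operatorname{Aut}=\mathbb R^2\times K$, where $K$ is the torsion subgroup and is finite. By minimality, $K$ acts freely.

By (F2), $\chi(\Omega)=1-4+10=7$ over every $\mathbb F_p$. Applying Floyd's theorem along a composition series of each Sylow subgroup shows that $|K|$ divides 7.

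Conjugation by $\sigma$ acts on $K\subset\mathbb T$ as $M$, and $M^2-3M+1=0$. If $|K|=7$, then $t^2-3t+1$ has a root modulo 7. But its discriminant 5 is not a square modulo 7. So $K$ is trivial. ∎

Let $\mathcal C$ be the group of linear self-homeomorphisms that commute with $\sigma$. For any linear $g$, Lemma 2 shows that $g\sigma g^{-1}$ is $\sigma$ followed by a translation. Conjugating $\sigma$ by the translation by $y$ composes it with the translation by $(1-\lambda)y$. Hence exactly one translate of $g$ lies in $\mathcal C$, and the linear part embeds $\mathcal C$ in $\mathcal G$.

Since $\lambda-1=\phi$ is a unit, $0$ is the only fixed point of $M$. So each element of $\mathcal C$ acts on $\mathbb T$ by the group automorphism $(A,A^\star)$.

The next lemma uses the singular fibres of $\pi$ as an invariant, in the spirit of [BO] and of the remark on reflections in [BGS, §3].

**Lemma 3.** *The linear part of each $g\in\mathcal C$ is $z\mapsto uz$ or $z\mapsto u\bar z$, with $u\in\mathcal O^\times$.*

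*Proof.* *The fibres of $\pi$ are finite.* By (2), the tilings in one fibre have their control points in a common uniformly discrete set, with a discreteness constant independent of the fibre. So they display at most $N_0$ patches on $B_1$, for a fixed $N_0$. Given finitely many distinct tilings in a fibre, their images under $\sigma^{-n}$ lie in one fibre and, for large $n$, differ pairwise on $B_1$. Thus each fibre has at most $N_0$ points.

*Walls.* Call a nonzero real functional $\ell$ a *wall* at $p\in\mathbb T$ if some continuous $\{0,1\}$-valued function, defined near $\pi^{-1}(p)$, equals $1_{\ell(y)>0}$ on $\pi^{-1}(p+[0,y])$ for almost every small $y$.

If there are $j$ pairwise nonproportional walls at $p$, their kernels cut the plane into $2j$ sectors. Taking limits from these sectors gives $2j$ distinct points of $\pi^{-1}(p)$. So each point has only finitely many wall directions. An element of $\mathcal C$ carries a wall $\ell$ at $p$ to the wall $\ell\circ(A^\star)^{-1}$ at $(A,A^\star)p$.

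*Some torsion point has a wall.* Given a vertex of $W$, choose a generic functional that is maximized on $W$ at that vertex. It has a unique maximizer $w_i$ on each $W_i$. By (3), $w_i=\lambda^{-1}w_{j(i)}+d_i^\star$ with $d_i\in\mathcal O$. This linear system has a unique solution, which therefore lies in $\mathbb Q(\xi,\phi)$. Hence all vertices of $W$ lie in that field.

Choose $q\in\mathbb Q(\xi,\phi)$ such that $q^\star$ is the midpoint of an edge of $W$. Then $p=[-q,-q^\star]$ is a torsion point. Suppose $\pi(T)=p+[x,y]$ with $x,y$ small. By (2), the only possible control point of $T$ in a fixed small ball about $q$ is $q-x$. Its presence is thus a continuous function of $T$ near $\pi^{-1}(p)$. For almost every $y$, it is present exactly when $q^\star-y\in W$. So the outer normal of the edge is a wall at $p$.

*Conclusion.* The $\mathcal C$-orbit of the torsion point $p$ is finite. The wall directions at the points of this orbit form a finite invariant subset of the projective line. Because $r\in\mathcal C$, this subset has at least three elements.

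It follows that the matrices $|\det A^\star|^{-1/2}A^\star$ form a finite group. This group preserves an inner product. Since the group contains a rotation of order 6, that inner product is a multiple of the standard one. So $A^\star$ conjugates this rotation to itself or its inverse. By Galois conjugation the same holds for $A$, which is therefore complex linear or antilinear. Finally, $A\mathcal O=\mathcal O$ forces $u$ to be a unit. ∎

*Proof of Proposition 1.* First, $\mathcal O^\times=\langle\xi,\phi\rangle$. Indeed, for a unit $u$, the number $u\bar u$ is a totally positive unit of $\mathbb Z[\phi]$, so it equals some $\phi^{2n}$. By Kronecker's theorem, $u\phi^{-n}$ is a root of unity in $\mathbb Q(\sqrt{-3},\sqrt5)$, hence a power of $\xi$.

The action of $r^*$ makes the space $V$ of (F2) a one-dimensional vector space over $\mathbb Q(\sqrt{-3})$. On it, $\sigma^*$ is multiplication by a primitive sixth root of unity $\zeta$.

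Suppose $g\in\mathcal C$ has an antilinear linear part. Then $grg^{-1}=r^{-1}$, so $g^*$ is antilinear on $V$. It therefore cannot commute with multiplication by $\zeta$, a contradiction.

Suppose $g\in\mathcal C$ has linear part $\phi$. Then $g$ commutes with $r$, and $g^2=\sigma$. So $g^*|_V$ is a square root of $\zeta$ in $\mathbb Q(\sqrt{-3})$, and none exists.

By Lemma 3, $\mathcal C=\langle r,\sigma\rangle$. ∎

## 4. Proof of Theorem A

Let $h:\Omega\to\Omega'$ be a homeomorphism onto an aperiodic FLC tiling space. By Julien–Sadun, after a homotopy we have $h(T-x)=h(T)-F(T,x)$ with $F$ a finite-range cocycle. By (F3), $F=Ax+\delta s$, where $A$ is the mean of $[h]$ and is invertible. The map $T\mapsto h(T)+s(T)$ is homotopic to $h$ and has linear part $A$. It is bijective, because it induces the same bijection on the set of orbits as $h$ and is bijective on each orbit. In particular, $\Omega'$ is conjugate to $A\Omega$.

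An eigenfunction with nonzero eigenvalue has no continuous logarithm, since such a logarithm would be unbounded along orbits. Hence $\pi^*$ is injective on $H^1(\mathbb T;\mathbb Z)$. By (F2), it is an isomorphism over $\mathbb R$. So every class in $\check H^1(\Omega;\mathbb R^2)$ is uniquely of the form
$$\pi^*(A\,dx+B\,dy),\qquad A,B\in M_2(\mathbb R),$$
and its mean is $A$. The element of $\mathcal C$ with linear part $\gamma$ acts by $(A,B)\mapsto(A\gamma,B\gamma^\star)$. This action is faithful. Together with Proposition 1 and the preceding paragraph, this proves (a).

For (b), the classes $[h]$ are exactly the pairs $(A,B)$ with $A$ invertible. Let $h_i:\Omega\to\Omega_i$ have class $(A_i,B_i)$ for $i=1,2$.

If $\psi:\Omega_1\to\Omega_2$ is an MLD map, then by (a), $h_2^{-1}\psi h_1$ is homotopic to some $g\in\mathcal C$. Hence $[h_1]=g^*[h_2]$. Conversely, this equation says $[h_1]=[h_2g]$, so the targets are MLD.

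A conjugacy $A_1\Omega\to A_2\Omega$ is the same thing as a linear self-homeomorphism of $\Omega$ with linear part $A_2^{-1}A_1$. By Proposition 1, one exists exactly when $A_2^{-1}A_1\in\Gamma$.

By the Halmos–von Neumann theorem, the two systems are measurably isomorphic exactly when their eigenvalue groups coincide. By (F4), this means $A_2^{-1}A_1\in\mathcal G$. ∎

## 5. Averaging over supertiles

For $N\in\mathbb Z$, the level-$N$ supertiles of $T$ are the tiles of $\sigma^{-N}T$ scaled by $\lambda^N$. Let $E_Nw(T)$ be the average of $x\mapsto w(T-x)$ over the level-$N$ supertile containing $0$. Tile boundaries have measure zero, and $\mu$ is locally the product of Lebesgue measure and a transverse measure. So the $E_N$ are the conditional expectations for a decreasing family of $\sigma$-algebras.

There is $\theta\in(0,1)$ such that, for $m\le N$,
$$\|w-E_Nw\|_\infty\le C\lambda^N\operatorname{Lip}(w),\tag{5}$$
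$$\Big\|E_Nw-\int w\,d\mu\Big\|_\infty\le C\theta^{N-m}\|w\|_\infty+2\operatorname{var}_{\lambda^m}(w).\tag{6}$$

Estimate (5) is immediate. For (6), label each tile by the patch covering its 1-neighbourhood. The substitution on these collared tiles is primitive. The averages of $w$ over two level-$m$ supertiles of the same collared type differ by at most $\operatorname{var}_{\lambda^m}(w)$. By Perron–Frobenius, the area fractions of these types in any level-$N$ supertile are within $C\theta^{N-m}$ of their limits. This bounds the oscillation of $E_Nw$ and proves (6).

Define
$$|w|_n=\|w\|_\infty+\lambda^n\operatorname{Lip}(w)+\sup_{j\ge0}\lambda^{j/2}\operatorname{var}_{\lambda^{n+j}}(w).$$

**Lemma 4.** *There is $\tau\in(0,1)$ such that every finite family of continuous real functions $w_n$ satisfies*
$$\Big\|\sum_n\Big(w_n-\int w_n\,d\mu\Big)\Big\|_4\le C\Big(\sum_n|w_n|_n^2\Big)^{1/2},\qquad
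|\operatorname{Cov}(w_n,w_m)|\le C\tau^{|n-m|}|w_n|_n|w_m|_m.$$

*Proof.* Put $D_N=E_N-E_{N+1}$. For $N\le n$ use (5), and for $N>n$ use (6) with $m=\lfloor(N+n)/2\rfloor$. This gives
$$\|D_Nw\|_\infty\le C\tau_0^{|N-n|}|w|_n$$
for some $\tau_0<1$. Moreover, $w-\int w\,d\mu=\sum_{N\in\mathbb Z}D_Nw$.

For the sum $S$ in the statement, Burkholder's inequality gives $\|S\|_4\le C(\sum_N\|D_NS\|_\infty^2)^{1/2}$. Young's convolution inequality now gives the first estimate. The second follows, for any $\tau\in(\tau_0,1)$, from the orthogonality of the $D_N$. ∎

## 6. Rigidity: proof of Theorem B(i) and (ii)

**Proposition 5.** *Let $F$ be a real cocycle with $\int F(T,x)\,d\mu(T)=0$ for all $x$. Put $\varepsilon_n=\lambda^n\operatorname{var}_{\lambda^n}(F)$.*

*If $\varepsilon\in\ell^1$, then $F=\delta s$ with $s$ continuous. If $\varepsilon\in\ell^2$, then $F=\delta s$ on an invariant set of full measure, with $s\in L^2$.*

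*Proof.* **Step 1: renormalization.** Let $Z$ be the Banach space of real mean-zero cocycles. Fix a smooth probability density $\rho$ supported in $B_1$, and put $\rho_n(y)=\lambda^{-2n}\rho(\lambda^{-n}y)$. Define operators on $Z$ by
$$P_nG(T,x)=\int G(T-y,x)\rho_n(y)\,dy,\qquad \mathcal SG(T,x)=G(\sigma T,\lambda x),\qquad \mathcal R=\mathcal SP_0.$$
Since $P_n\mathcal S=\mathcal SP_{n+1}$, we have $\mathcal R^n=\mathcal S^nP_{n-1}\cdots P_0$.

The cocycle identity gives $P_0G(T,x)=\int G(T,y)(\rho(y-x)-\rho(y))\,dy$. Consequently
$$|\mathcal RG(T,x)|\le C\|G\|\,|x|,\tag{7}$$
first for $|x|\le1$ and then, by the cocycle identity, for all $x$. Splitting $\lambda x$ into steps of length at most 1, and using $3\lambda-(1+\lambda)\ge3$, we also get
$$\operatorname{var}_3(\mathcal RG)\le C\operatorname{var}_3(G).\tag{8}$$

Let $Z_{\rm fin}=\{G\in Z:\operatorname{var}_3(G)=0\}$. This is a closed $\mathcal R$-invariant subspace. Nearby tilings agree on $B_3$ after a small translation. So (7), (8) and the Arzelà–Ascoli theorem give the following.

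$(\dagger)$ If $\|G_j\|\le1$ and $\operatorname{var}_3(G_j)\to0$, then a subsequence of $\mathcal RG_j$ converges to an element of $Z_{\rm fin}$.

**Step 2: contraction.** If $G\in Z_{\rm fin}$, then $G=\delta s$ with $s$ continuous, by (F3). Hence $\mathcal R^nG=\delta(s_n\circ\sigma^n)$, where $s_n$ is the orbit average of $s$ against $\rho_0*\dots*\rho_{n-1}$. By unique ergodicity, $s_n$ converges uniformly to a constant. Thus $\mathcal R^n\to0$ strongly on $Z_{\rm fin}$. By $(\dagger)$, $\mathcal R$ is compact on $Z_{\rm fin}$, so $\|\mathcal R^n|_{Z_{\rm fin}}\|\to0$.

Choose $m$ with $\|\mathcal R^{m-1}|_{Z_{\rm fin}}\|\,\|\mathcal R\|<\frac12$. We claim that, for some $C$,
$$\|\mathcal R^mG\|\le\tfrac12\|G\|+C\operatorname{var}_3(G)\qquad\text{for all }G\in Z.\tag{9}$$
Otherwise there are $G_j$ of norm 1 with $\|\mathcal R^mG_j\|>\frac12+j\operatorname{var}_3(G_j)$. Then $\operatorname{var}_3(G_j)\to0$. By $(\dagger)$, we obtain $H\in Z_{\rm fin}$ with $\|H\|\le\|\mathcal R\|$ and $\|\mathcal R^{m-1}H\|\ge\frac12$. This contradicts the choice of $m$.

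**Step 3: summability.** Put $F_n=P_{n-1}\cdots P_0F$ and $g_n=\|\mathcal R^nF\|$. The value $\mathcal R^nF(T,x)$ is an average of $F(\sigma^nT-y,\lambda^nx)$ over $|y|\le\lambda^n$. For $|x|\le1$, split $\lambda^nx$ into at most $2\lambda^n$ steps of length at most 1. All base points lie in $B_{2\lambda^n}$, so
$$\operatorname{var}_3(\mathcal R^nF)\le2\varepsilon_n.$$
By (9), $g_{n+m}\le\frac12g_n+C\varepsilon_n$. Hence $\varepsilon\in\ell^p$ implies $g\in\ell^p$, for $p=1,2$.

By (7), $|F_n(T,x)|\le C\lambda^{-n}g_{n-1}|x|$ for $n\ge1$, so $F_n\to0$. The cocycle identity gives $F_{n+1}-F_n=\delta w_n$, where
$$w_n(T)=\int F_n(T,y)\rho_n(y)\,dy=\int\mathcal R^nF(\sigma^{-n}T,y)\rho(y)\,dy.$$
Therefore
$$F=-\sum_{n\ge0}\delta w_n,\qquad \|w_n\|_\infty\le g_n,\qquad \lambda^n\operatorname{Lip}(w_n)\le C(g_{n-1}+g_n)\quad(n\ge1).$$
If $\varepsilon\in\ell^1$, the continuous function $s=-\sum w_n$ satisfies $F=\delta s$.

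**Step 4: the square-summable case.** For $j\ge2$ we have $\lambda^{n+j}-2\lambda^n\ge\lambda^{n+j-1}$. Splitting into steps as before gives
$$\operatorname{var}_{\lambda^{n+j}}(w_n)\le2\lambda^n\operatorname{var}_{\lambda^{n+j-1}}(F)=2\lambda^{1-j}\varepsilon_{n+j-1}.$$
So, for $n\ge1$,
$$|w_n|_n\le C\Big(g_{n-1}+g_n+\sum_{j\ge2}\lambda^{-j/2}\varepsilon_{n+j-1}\Big),$$
and this sequence is square summable. By Lemma 4, the series $s_0=-\sum(w_n-\int w_n\,d\mu)$ converges in $L^2$. For each $x$, we have $F(\cdot,x)=\delta s_0(\cdot,x)$ almost everywhere.

Consider the set of $T$ for which $x\mapsto s_0(T-x)-F(T,x)$ is almost everywhere constant. This set is invariant, and it has full measure by Fubini's theorem. Let $s(T)$ be the constant. Then $s=s_0$ almost everywhere, and $F=\delta s$ everywhere on that set. ∎

*Proof of Theorem B(i) and (ii).* The function $F(T,x)=F_T(x)$ is a cocycle, and $\operatorname{var}_{R+C}(F)\le C\operatorname{var}_R(f)$. The homeomorphism $h_f(T)=F_T(T)$ satisfies $h_f(T-x)=h_f(T)-F(T,x)$.

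Invariant measures on $\Omega$ and on $\Omega_f$ correspond to the same invariant transverse measures. So $\Omega_f$ is uniquely ergodic, and its invariant measure is equivalent to $(h_f)_*\mu$.

The mean $Ax=\int F(T,x)\,d\mu(T)$ is linear in $x$. Since $\operatorname{var}_R$ is nonincreasing, the hypotheses of (i) and (ii) give $\varepsilon\in\ell^1$ and $\varepsilon\in\ell^2$ respectively. Proposition 5, applied to each coordinate, gives $F=Ax+\delta s$.

We have $|F(T,x)|\ge|x|/C$ and $\|\delta s(\cdot,x)\|_2\le2\|s\|_2$. Letting $|x|\to\infty$ shows that $A$ is invertible. The map $\Phi(T)=T-A^{-1}s(T)$ satisfies
$$\Phi(T-x)=\Phi(T)-A^{-1}F(T,x),$$
so it maps each orbit in its domain bijectively onto itself. Hence $h_f(T)\mapsto A\Phi(T)$ is a bijection that commutes with translations.

In case (i), this is a homeomorphism $\Omega_f\to A\Omega$. In case (ii), it is a Borel bijection between invariant sets of full measure, and it preserves measure by unique ergodicity. ∎

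## 7. Sharpness: proof of Theorem B(iii) and (iv)

Take $p=1$ for (iii) and $p=2$ for (iv).

### Construction

Let $u(T)=\max\{0,1-\operatorname{dist}(0,\Lambda(T))/d\}$, with $d$ small enough that $\min u=0$. Put $u_n=u\circ\sigma^{-n}$. By (1), there is $c_1\ge1$ such that $u_n(T)$ depends only on $T$ on $B_{c_1\lambda^n}$. Also $|u_n|_n\le C$ and $\operatorname{Var}(u_n)=\operatorname{Var}(u)>0$.

We choose an integer $q$ so large that every finite sum $S=\sum b_nu_n$, with real coefficients and indices in one residue class modulo $q$, satisfies
$$\operatorname{Var}(S)\ge\tfrac12\operatorname{Var}(u)\sum b_n^2,\qquad \max S-\min S\ge\tfrac13\sum|b_n|.\tag{10}$$

The first inequality holds for large $q$ by Lemma 4. For the second, minimality gives $L,l>0$ such that every orbit ball of radius $L$ contains a ball of radius $l$ on which $u>\frac23$, and another on which $u<\frac13$. Take $l\lambda^q\ge L$ and choose nested balls, starting from the largest index. In this way every pattern of conditions $u_n>\frac23$ or $u_n<\frac13$ is realized. The two opposite patterns determined by the signs of the $b_n$ give the inequality.

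Put
$$\tilde\omega(R)=\min\{\omega(c_1R),1/R\},\qquad \alpha_n=\lambda^n\big(\tilde\omega(\lambda^n)-\tilde\omega(\lambda^{n+1})\big)\in[0,1].$$
By hypothesis, $(\lambda^n\omega(c_1\lambda^n))\notin\ell^p$. Truncating at 1 preserves this, so $(\lambda^n\tilde\omega(\lambda^n))\notin\ell^p$. Since $\lambda^n\tilde\omega(\lambda^n)=\sum_{j\ge0}\lambda^{-j}\alpha_{n+j}$, also $\alpha\notin\ell^p$.

Choose a residue class modulo $q$ on which $\sum\alpha_n^p=\infty$. Split it into consecutive finite blocks $I_1,I_2,\dots$ with $\sum_{I_j}\alpha_n^p\ge j^p$. For a small $t>0$, define $a_n\in\mathbb R^2$ for $n\in I_j$ to be $(t\alpha_n/j,0)$ if $j$ is odd and $(0,t\alpha_n/j)$ if $j$ is even. Put $a_n=0$ for all other $n$. Then
$$a_n\to0,\qquad \sum_n|k\cdot a_n|^p=\infty\quad\text{for every }k\ne0.\tag{11}$$

Let
$$F(T,x)=x+\sum_{n\ge0}a_n\,\delta u_n(T,x),$$
and let $f(T,e)$ be the increment of $F(T,\cdot)$ along $e$. The $n$th term contributes at most $C|a_n|\lambda^{-n}$ to $f(T,e)$, and it depends only on the tiling within distance $c_1\lambda^n$ of $e$. So $f$ is within $Ct$ of the original edge vectors. Telescoping gives
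$$\operatorname{var}_R(f)\le Ct\sum_{c_1\lambda^n>R}\alpha_n\lambda^{-n}\le Ct\,\omega(R),$$
and the middle expression tends to $0$. For small $t$, therefore, $f$ is a deformation with $\operatorname{var}_R(f)\le\omega(R)$.

The piecewise affine cocycle of $f$ has the same increments between vertices as $F$. So the two cocycles differ by $\delta s$ with $s$ continuous.

### Absence of eigenfunctions

Suppose that $\Omega_f$ has a nonconstant eigenfunction, continuous if $p=1$ and measurable if $p=2$. Its eigenvalue $k$ is nonzero. Put $b_n=k\cdot a_n$. Pulling the eigenfunction back to $\Omega$ and multiplying by $\mathbf e(-k\cdot s)$ gives a function $\psi$ of modulus 1 with
$$\psi(T-x)=\mathbf e\Big(k\cdot x+\sum_nb_n\,\delta u_n(T,x)\Big)\psi(T).\tag{12}$$
In the measurable case, we choose a version for which (12) holds for all $x$ on an invariant set of full measure.

**Step 1: removing the term $k\cdot x$.** Let $z$ translate a tile to another tile of the same tiling. There are $\eta>0$ and a set $Y$ of positive measure such that $T$ and $T-z$ agree on $B_\eta$ for all $T\in Y$. For $T\in\sigma^nY$, the tilings $T$ and $T-\lambda^nz$ agree on $B_{\eta\lambda^n}$.

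For such $T$, we have $\delta u_j(T,\lambda^nz)=0$ whenever $j\le n-j_1$, for a fixed $j_1$. The remaining terms of the sum in (12) total at most $C\sum_{j>n-j_1}|b_j|\lambda^{n-j}$, which tends to $0$.

On the other hand, for every continuous $\tilde\psi$,
$$\int_{\sigma^nY}|\psi(T-\lambda^nz)-\psi(T)|\,d\mu\le2\|\psi-\tilde\psi\|_1+\operatorname{var}_{\eta\lambda^n}(\tilde\psi).$$
So the left side tends to $0$. Since $\mu(\sigma^nY)=\mu(Y)>0$, we conclude that $\mathbf e(k\cdot\lambda^nz)\to1$.

By Solomyak's theorem, $\Omega$ has a continuous eigenfunction with eigenvalue $k$. Dividing $\psi$ by it, we may delete $k\cdot x$ from (12).

**Step 2: the tails are nearly constant.** Put $U_N=\sum_{n\le N}b_nu_n$ and $\psi_N=\psi\,\mathbf e(-U_N)$. Then
$$\operatorname{Lip}(\psi_N)\le C\lambda^{-N}\beta_N,\qquad\text{where }\beta_N=\sup_{n>N}|b_n|\to0.$$
Let $\tilde\psi$ be continuous with $|\tilde\psi|\le1$. Fix $j_0$ with $\lambda^{j_0}\ge c_1$, and let $j\ge j_0$. At level $N+j$, apply (5) to $\psi_N$, and apply (6) to $\tilde\psi\,\mathbf e(-U_N)$ with $m=N+j_0$. This gives
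$$\Big\|\psi_N-\int\psi_N\,d\mu\Big\|_1\le C\lambda^j\beta_N+2\|\psi-\tilde\psi\|_1+C\theta^{j-j_0}+2\operatorname{var}_{\lambda^{N+j_0}}(\tilde\psi).$$
Let $N\to\infty$, then $j\to\infty$ and $\tilde\psi\to\psi$. It follows that the left side tends to $0$. If $\psi$ is continuous, we may take $\tilde\psi=\psi$, and the same estimate holds in the supremum norm.

Consequently, as $N'>N\to\infty$, the distance from
$$\mathbf e(U_{N'}-U_N)=\psi_N\overline{\psi_{N'}}$$
to the constants tends to $0$. This holds uniformly if $p=1$, and in $L^1$ if $p=2$.

**Step 3: contradiction.** Write $S=U_{N'}-U_N$.

Let $p=1$. By (11), there are arbitrarily late blocks $(N,N']$ with $\frac18\le\sum|b_n|\le\frac14$. By (10) and $0\le u\le1$, the oscillation of $S$ lies between $\frac1{24}$ and $\frac14$. So $\mathbf e(S)$ stays a fixed uniform distance from the constants. This contradicts Step 2 and proves (iii).

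Let $p=2$, and fix a small $\kappa>0$. By (11), there are arbitrarily late blocks with $\kappa\le\sum b_n^2\le2\kappa$. Put $S_0=S-\int S\,d\mu$. By (10) and Lemma 4,
$$\kappa/C\le\int S_0^2\,d\mu\le C\kappa,\qquad \int|S_0|^3\,d\mu\le C\kappa^{3/2},$$
with $C$ independent of $\kappa$ and of the block. For sufficiently small $\kappa$, Taylor's formula gives
$$\Big|\int\mathbf e(S)\,d\mu\Big|\le1-2\pi^2\int S_0^2\,d\mu+\frac{(2\pi)^3}{6}\int|S_0|^3\,d\mu\le1-\kappa/C.$$
By Step 2, the left side tends to 1. This contradiction proves (iv). ∎

**Remark.** Sections 5–7 use only the self-similarity in (F1), the inequality $\lambda\ge2$, and (F3). Theorem B therefore also holds for the Spectre, whose self-similar version and finite-range rigidity are established in [BGMS].
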